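\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hyp.}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Og}{O_\gamma}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Ground states of the dressed electron\\ in a magnetic field at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Pauli--Fierz Hamiltonian $H(P)$ of an electron in a magnetic field parallel to the $x_3$-axis, at fixed total momentum $P$ along that axis. The electron is assumed to be bound in the transverse directions. The coupling constant is arbitrary, the electronic ground state may be degenerate, and no infrared regularization is imposed. At every $P$ where the ground state energy $E$ is differentiable, we prove that $H(P)$ has a ground state if and only if $E'(P)=0$. When $|E'(P)|<1$, the coherent representation of velocity $u$ contains a ground state if and only if $u=E'(P)$. With an infrared regularization, a ground state exists at every subluminal momentum. For small coupling and a simple electronic ground state, we show that $E$ is $C^2$ and strictly convex, as conjectured by Amour, Faupin, Gr\'ebert and Guillot. In the degenerate case we give an example in which $H(0)$ has no ground state.
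\end{abstract}

\tableofcontents

\section{Introduction}

An electron of mass $m$ and charge $e$ moves in a magnetic field $(0,0,b(x'))$ and a potential $V(x')$, where $x'=(x_1,x_2)$. It is coupled with strength $g$ to the quantized radiation field. Its formal Hamiltonian is
$$
H=\frac1{2m}\big(p-ea(x')-gA(x)\big)^2-\frac e{2m}b(x')\tau_3+V(x')-\frac g{2m}\tau\cdot B(x)+H_{ph},
$$
where $\tau=(\tau_1,\tau_2,\tau_3)$ are the Pauli matrices. The third component $P$ of the total momentum is conserved. We ask when the bottom $E(P)$ of the spectrum of the reduced Hamiltonian $H(P)$ is an eigenvalue.

Amour, Gr\'ebert and Guillot \cite{AGG} proved that it is one for small $g$ and small $P$, under an infrared regularization. Amour, Faupin, Gr\'ebert and Guillot \cite{AFGG} removed the regularization, still for small $g$ and $P$, when the electronic ground state is simple. They showed that $H(P)$ has a ground state exactly when $E'(P)=0$, and that otherwise there is one in a non-Fock representation. They conjectured that $E$ is $C^2$ and that $E'$ vanishes only at $0$. For the free electron at small coupling, results of this kind are due to Chen \cite{C}, Chen, Fr\"ohlich and Pizzo \cite{CFP}, and Fr\"ohlich and Pizzo \cite{FP}.

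Results at arbitrary coupling are known for related models. Hasler and Herbst \cite{HH} proved the absence of ground states at nonzero velocity. Loss, Miyao and Spohn \cite{LMS} treated moving atoms. For the free electron, Hasler and Siebert obtained a ground state at $P=0$ \cite{HS1} and a non-Fock ground state for almost every $|P|<m$ \cite{HS2}. These existence results rely on the inequality $E(0)\le E(P)$, which has to be assumed when there is spin. For the Nelson model, Hasler, Hinrichs and Siebert \cite{HHS} cover the momenta $|P|<m$ at which $E$ is twice differentiable.

Our main result, theorem \ref{main}, holds for every $g$. It needs neither simplicity, nor the inequality $E(0)\le E(P)$, nor a second derivative. For a bound electron slower than light, it counts the ground states in each coherent representation at every point of differentiability of $E$, and at all corners of $E$ outside a discrete set. There are no exceptions at small coupling or with an infrared regularization. We deduce the conjectures of \cite{AFGG}. We also show that corners do occur, and that $E(0)\le E(P)$ can fail in this model (theorem \ref{example}).

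We remove an infrared cutoff scale by scale, following Pizzo \cite{P}, and use the coherent dressing of Fr\"ohlich \cite{F}. The small parameter, however, is the product of $g$ and the spread of the electron's velocity over the low energy states. By concavity this spread is controlled by the jump of $E'$. We show that the number of low eigenvalues then stabilizes, so that the velocity becomes a finite matrix. Since the motion is free in one direction only, there is a single such matrix, and its coupling to the soft photons can be diagonalized exactly. The deviation from this solvable model obeys a hyperbolic recursion. It is bounded, and therefore decays geometrically, as in the proof of the stable manifold theorem.

\section{Definition of the model and self-adjointness}

\subsection{The Pauli operator and the cutoff function}

Let $a\in C^1(\R^2,\R^2)$, $b=\partial_1a_2-\partial_2a_1$, and let $V\in L^1_{loc}(\R^2)$ be real. Put $\tilde V=V-\frac e{2m}b\tau_3$. The following two hypotheses are assumed throughout.

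\begin{hypo}
The negative part of $\tilde V$ is form bounded with respect to $\sum_{j=1,2}(p_j-ea_j)^2$, with relative bound zero.
\end{hypo}

This holds for bounded $b$ and $V$, as in the examples of \cite{AGG}. We write $h(b,V)=\frac1{2m}\sum_{j=1,2}(p_j-ea_j)^2+\tilde V$ on $L^2(\R^2,\C^2)$, and $e(b,V)$ for the bottom of its spectrum.

\begin{hypo}
The cutoff function $\rho$ satisfies
$$
\int(1+|k|)|\rho|^2d^3k<\infty,\qquad \rho_0^2:=\limsup_{\sigma\to0}\sigma^{-3}\int_{|k|\le\sigma}|\rho|^2d^3k<\infty .
$$
\end{hypo}

The physical choice, $\rho=1$ near $0$, is allowed. So is the infrared regularization of \cite{AGG},
\begin{equation}\label{reg}
\int_{|k|\le1}|\rho(k)|^2|k|^{-3}d^3k<\infty ,
\end{equation}
which implies $\rho_0=0$.

\subsection{The reduced Hamiltonian}

Let $\F$ be the Fock space over $L^2(\R^3,\C^2)$, with vacuum $\Omega$, and let $\mathcal H=L^2(\R^2,\C^2)\otimes\F$. We omit the polarization index of $a(k)$ and of the real polarization vectors $\epsilon(k)$, and $\int dk$ includes the sum over it. Scalar products are linear on the right. Set $H_{ph}=d\Gamma(|k|)$, $\Phi(f)=a(f)+a^*(f)$, $k'=(k_1,k_2)$ and
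$$
G(x',k)=\frac{\rho(k)\epsilon(k)}{2\pi|k|^{1/2}}e^{-ik'\cdot x'},\qquad A=\Phi(G),\qquad B=\Phi(-ik\wedge G).
$$
With $D_j=p_j-ea_j-gA_j$ for $j=1,2$ and $D_3=P-d\Gamma(k_3)-gA_3$, the reduced Hamiltonian is
\begin{equation}\label{HP}
H(P)=\frac1{2m}\sum_{j=1}^3D_j^2+\tilde V-\frac g{2m}\tau\cdot B+H_{ph}.
\end{equation}
We define it through its quadratic form $H(P)[\cdot]$. Let $\mathcal D$ be spanned by the products of functions in $C_0^\infty(\R^2,\C^2)$ with finite particle vectors whose photon momenta lie in a compact subset of $\R^3\setminus\{0\}$. Let $\Q$ be the closure of $\mathcal D$ for the form norm at $g=P=0$. The standard bound
\begin{equation}\label{field}
\|\Phi(f)\psi\|\le2\||k|^{-1/2}f\|\,\|H_{ph}^{1/2}\psi\|+\|f\|\,\|\psi\|
\end{equation}
gives
\begin{equation}\label{coer}
\sum_j\|D_j\psi\|^2+\|\tilde V_+^{1/2}\psi\|^2+\|H_{ph}^{1/2}\psi\|^2\le c\big(H(P)[\psi]+c\|\psi\|^2\big),
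\end{equation}
with $c$ independent of $P$ and locally bounded in $g$. Hence \eqref{HP} is a closed semibounded form on $\Q$ for all $g$ and $P$. It is a polynomial in $(g,P)$ whose coefficients are bounded forms on $\Q$. The associated self-adjoint operator is that of \cite{AGG}, up to the constant due to Wick ordering.

\subsection{Coherent representations}

Let $f$ be supported in $|k|\le1$, with $|k|^{1/2}f\in L^2$, and substitute $a(k)+f(k)$ for $a(k)$ in \eqref{HP}. The fields $A$ and $B$ are shifted by bounded functions of $x'$. For $\omega=|k|$ or $k_3$, the operator $d\Gamma(\omega)$ becomes $d\Gamma(\omega)+\Phi(\omega f)+\int\omega|f|^2$. By \eqref{field} we get a closed semibounded form on $\Q$, which is norm continuous as a function of $|k|^{1/2}f\in L^2$. If $f\in L^2$, it is the form of $W(f)^*H(P)W(f)$, where $W(f)=e^{a^*(f)-a(f)}$.

For $|u|<1$ we denote by $H^u(P)$ the operator obtained from
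\begin{equation}\label{fu}
f_u(k)=\frac{uF(k)}{|k|-uk_3}1_{|k|\le1},\qquad F(k)=gG_3(0,k).
\end{equation}
It is the Hamiltonian in the coherent representation of velocity $u$ (cf.\ \cite{A,AFGG,HS2}), and $H^0(P)=H(P)$. Approximating $f_u$ by $f_u1_{|k|>\sigma}$ shows that the spectrum of $H^u(P)$ starts at $E(P)$. For $u\ne u'$ we have $f_u-f_{u'}\in L^2$ if and only if $F/|k|\in L^2$. This is true under \eqref{reg}, and false if $g\neq0$ and $\rho=1$ near $0$.

\subsection{Admissible momenta}

\begin{lemma}\label{elem}
$E$ is continuous in $(g,P)$ and tends to $+\infty$ with $|P|$. The function $E(P)-P^2/2m$ is concave, and $|E(P)-E(P')|\le|P-P'|$.
\end{lemma}
\begin{proof}
Continuity follows from that of the forms. The growth follows from \eqref{coer} and $P=D_3+d\Gamma(k_3)+gA_3$. The function $E(P)-P^2/2m$ is an infimum of affine functions. Finally, let $\psi\in\mathcal D$ be normalized, and let $f_j$ be normalized one-photon functions whose supports shrink to the point $(0,0,x)$. By the commutation relations, $\|a^*(f_j)\psi\|\to1$ and $H(P)[a^*(f_j)\psi]\to H(P-x)[\psi]+|x|$. Hence $E(P)\le E(P-x)+|x|$.
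\end{proof}

Thus $-1\le E'(P+)\le E'(P-)\le1$, and $E$ is differentiable outside a countable set. The ionization threshold is
$$
\Sigma(P)=\lim_{R\to\infty}\inf\{H(P)[\psi]:\ \psi\in\Q,\ \|\psi\|=1,\ \psi=0\text{ for }|x'|<R\}.
$$
We call $(g,P)$ \emph{admissible} if the electron is bound and subluminal:
$$
E(P)<\Sigma(P)\qquad\text{and}\qquad|E'(P\pm)|<1 .
$$
As functions of $(g,P)$, $\Sigma$ and $E'(P+)$ are lower semicontinuous and $E'(P-)$ is upper semicontinuous. So admissibility is an open condition.

\begin{proposition}\label{adm}
\begin{itemize}
\item[(i)] If $e(b,V)$ is an isolated eigenvalue of finite multiplicity, then $(0,P)$ is admissible for $|P|<m$.
\item[(ii)] For any $g$, if $P_*$ minimizes $E$, then $|E'(P\pm)|\le|P-P_*|/m$.
\item[(iii)] We have $E(P)<\Sigma(P)$ for all $g$ and $P$ if $V-|eb|/2m\to+\infty$ at infinity. The same holds if $b$ is constant, $V$ is bounded and tends to $0$ at infinity, and $-\Delta/2m+V$ has negative spectrum in $L^2(\R^2)$.
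\end{itemize}
\end{proposition}
\begin{proof}
(i) For $g=0$ and $|P|<m$ we have $E(P)=e(b,V)+P^2/2m$, and $\Sigma(P)-P^2/2m$ is at least the bottom of the essential spectrum of $h(b,V)$.

(ii) Let $u=E'(P\pm)$. By concavity, $E(P+x)\le E(P)+ux+x^2/2m$. Taking $x=-mu$ gives $mu^2/2\le E(P)-E(P_*)$. In particular $E'(P_*)=0$, and therefore $E(P)-E(P_*)\le(P-P_*)^2/2m$.

(iii) In the first case $\Sigma=\infty$. In the second we use the argument of \cite{GLL}. Write $H_\circ$, $E_\circ$ for $H(P)$, $E(P)$ at $V=0$, so that $\Sigma(P)\ge E_\circ$. The magnetic translation by $y\in\R^2$, composed with $e^{-iy\cdot d\Gamma(k')}$, is a symmetry $\psi\mapsto\psi_y$ of $H_\circ$. For normalized $\psi\in\mathcal D$ and real normalized $\varphi\in C_0^\infty(\R^2)$ we have $\int\|\varphi\psi_y\|^2dy=1$. Since $\int\varphi\nabla\varphi=0$,
$$
\int H(P)[\varphi\psi_y]\,dy=H_\circ[\psi]+(-\Delta/2m+V)[\varphi].
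$$
Hence $E(P)<E_\circ$.
\end{proof}

In the situations of (iii), the whole interval $|P-P_*|<m$ is therefore admissible for every $g$. An example is a constant field with any nonzero bounded $V\le0$ vanishing at infinity.

\section{Main results}

\begin{theorem}\label{main}
For every $\gamma\in(0,1)$ there is $\delta_\gamma>0$, depending on $\gamma$ only, with the following property. Let $(g,P)$ be admissible, with $|g|\rho_0<1/\gamma$, $|E'(P\pm)|<1-\gamma$ and
\begin{equation}\label{jump}
|g|\rho_0\big(E'(P-)-E'(P+)\big)<\delta_\gamma .
\end{equation}
Then there are an integer $N=N(g,P)\ge1$ and velocities
$$E'(P+)=u_1\le\dots\le u_N=E'(P-)$$
such that:
\begin{itemize}
\item[(i)] For every $u\in(-1,1)$,
$$\dim\Ker\big(H^u(P)-E(P)\big)=\#\{i:\ f_u-f_{u_i}\in L^2\}.$$
\item[(ii)] $E(P+q)=E(P)+\min_iu_iq+O(|q|^{5/4})$ as $q\to0$.
\item[(iii)] The assumptions also hold near $(g,P)$, and $N$ is upper semicontinuous.
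\item[(iv)] If $N=1$, then $\partial_P^2E$ exists and is jointly continuous near $(g,P)$.
\end{itemize}
\end{theorem}

Assertions (i)--(iii) are proved in section \ref{proof}, and (iv) in appendix \ref{appB}.

\begin{remark}
At an admissible point, the two inequalities preceding \eqref{jump} hold for small $\gamma$. Condition \eqref{jump} is automatic if $E'(P)$ exists, if $\rho_0=0$, or if $|g|\rho_0<\delta_\gamma/2$. The last threshold does not depend on $m$, $b$, $V$ or the ultraviolet cutoff. In general the jumps of $E'$ are locally summable. So for each $g$ the theorem covers any compact set of admissible momenta, except for at most finitely many corners. We do not settle the existence problem at those corners.
\end{remark}

The first consequence extends the existence theorem of \cite{AGG} to all couplings.

\begin{corollary}
Under \eqref{reg}, $H(P)$ has a ground state of finite multiplicity for every admissible $(g,P)$.
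\end{corollary}

\begin{corollary}
Let $\rho=1$ near $0$, and let $g\ne0$ be arbitrary. Suppose that $E(P)<\Sigma(P)$ and that $E$ is differentiable at $P$. Then $H(P)$ has a ground state if and only if $E'(P)=0$. If $|E'(P)|<1$, then $H^u(P)$ has a ground state if and only if $u=E'(P)$, and its multiplicity is finite.
\end{corollary}

Both follow at once from theorem \ref{main}, except for the absence of a ground state when $|E'(P)|=1$, which is contained in lemma \ref{absence}.

\begin{corollary}\label{small}
Let $e(b,V)$ be an isolated eigenvalue of multiplicity $N_0<\infty$, and let $0<\bar P<m$. For $|g|$ small, theorem \ref{main} applies to all $|P|\le\bar P$, with $N\le N_0$.

If $N_0=1$, then $E\in C^2[-\bar P,\bar P]$, and $E''\to1/m$ uniformly as $g\to0$. If moreover $g\ne0$, $\rho=1$ near $0$ and $\rho$ is even in $k_3$, then $P=0$ is the only point of $[-\bar P,\bar P]$ at which $H(P)$ has a ground state.
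\end{corollary}
\begin{proof}
For $g=0$ the theorem applies by proposition \ref{adm}, with $N=N_0$ and $E''=1/m$. Now use (iii), (iv) and the compactness of $[-\bar P,\bar P]$. If $\rho$ is even in $k_3$, the reflection $x_3\to-x_3$, which acts on the spin by $\tau_3$, shows that $E$ is even. Since $E''>0$, the only zero of $E'$ in the interval is $0$.
\end{proof}

This proves the conjectures of \cite{AFGG} recalled in the introduction. In particular the renormalized mass $1/E''(0)$ is finite, is at least $m$, and tends to $m$ as $g\to0$. The restriction $\bar P<m$ is natural, since for $g=0$ and $|P|>m$ there is no ground state. The last result shows that the assumption $N_0=1$ cannot be dropped.

\begin{theorem}\label{example}
Let $m=1$ and $a=b=0$. There are a smooth confining potential $V$ and $\Lambda>0$ such that the following holds for $\rho=1_{|k|\le\Lambda}$ and all small $g\neq0$. We have $E'(0+)=-E'(0-)<0$, and $H(0)$ has no ground state. In particular $E(P)<E(0)$ for small $P\ne0$.
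\end{theorem}

The mechanism is a radiative spin--orbit splitting of Rashba type. The proof is in appendix \ref{appC}.

\section{Proof of the main theorem}\label{proof}

Fix $(g_0,P_0)$ as in theorem \ref{main}. Choose $\kappa\in(|g_0|\rho_0,1/\gamma)$ and an interval $I=[v-d,v+d]\subset(-1+\gamma,1-\gamma)$ with $E'(P_0\pm)$ in its interior, in such a way that
$$
\delta:=\kappa d<\delta_\gamma .
$$
From now on $(g,P)$ lies in a small neighbourhood of $(g_0,P_0)$ and $\sigma>0$ is small. In particular $g^2\int_{|k|\le\sigma}|\rho|^2\le\kappa^2\sigma^3$.

We use two kinds of constants. The letter $C$ and the symbol $\Og$ refer to constants that depend on $\gamma$ only, and $\delta_\gamma$ is chosen so that the finitely many products $C\delta$ below are small. The constants in $O(\cdot)$, and those called $c,c',c_0$, may depend on all the data, but not on $\sigma$ or $(g,P)$. For operators and vectors these symbols refer to the norm. Note that $\delta\le\kappa\le C$.

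\smallskip
\emph{The cutoff Hamiltonian.} Let $\F_S$ be the Fock space of the photons with momentum in $S$, and put $H_S=d\Gamma(|k|1_S)$, $P_S=d\Gamma(k_31_S)$. Let $H_\sigma(P)$ be the operator \eqref{HP} on $\mathcal H_\sigma=L^2(\R^2,\C^2)\otimes\F_{\{|k|>\sigma\}}$, with all fields restricted to $|k|>\sigma$. In this section $D_j$ denotes its kinetic momenta. Let $E_\sigma(P)$ be the bottom of its spectrum, and put
$$
K=H_\sigma(P)-E_\sigma(P),\qquad 1_\le=1(K\le\sigma^{1/4}),\qquad 1_>=1-1_\le .
$$
The truncated velocity is
$$
w=w_\sigma=m^{-1}1_\le D_31_\le+v1_> .
$$

\emph{The solvable model.} For $S\subset\{|k|\le\sigma\}$ and $u\in I$ put
$$
Y_S=P_S+\Phi(F1_S),\qquad T_S(u)=H_S-uY_S .
$$
Completing the square, we see that the spectrum of $T_S(u)$ starts at
$$
\theta_S(u)=-u^2\int_S\frac{|F|^2}{|k|-uk_3}\,dk .
$$
The Taylor coefficients of $\theta_S$ at $0$ are bounded by $C\kappa^2\sigma$. Hence, for self-adjoint $X,X'$ with spectrum in $I$,
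\begin{equation}\label{theta}
\|\theta_S(X)-\theta_S(X')\|\le C\kappa\sigma\|X-X'\|.
\end{equation}
We write $T_S(w)=H_S-w\otimes Y_S$ on $\mathcal H_\sigma\otimes\F_S$. We have $\|w\otimes P_S\psi\|\le(1-\gamma)\|H_S\psi\|$ for any self-adjoint $w$ with spectrum in $I$. By \eqref{field} and the Kato--Rellich theorem, $K+T_S(w)$ is then self-adjoint on $D(K+H_S)$, and
\begin{equation}\label{KR}
\|K\psi\|+\|H_S\psi\|+\|Y_S\psi\|\le C\|(K+T_S(w))\psi\|+C\sigma\|\psi\|.
\end{equation}

Let $\sigma_n=2^{-n}$, $B_n=\{|k|\le\sigma_n\}$, $S_n=B_n\setminus B_{n+1}$ and $\theta_n=\theta_{B_n}$. We write $H_n,E_n,w_n$ for $H_{\sigma_n},E_{\sigma_n},w_{\sigma_n}$. The operator $T_{S_n}(u)$ has the simple ground state $\Omega_n(u)=W(f_u1_{S_n})\Omega$, with a gap of at least $\gamma\sigma_n/2$. By \eqref{fu},
\begin{equation}\label{coh}
\|\Omega_n(u)-\Omega_n(u')\|\le C\kappa|u-u'|,\qquad\|Y_{S_n}\Omega_n(u)\|\le C\kappa\sigma_n .
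\end{equation}
Finally we introduce the rescaled quantities
$$
L_n=\sigma_n^{-1}\big(H_n(P)-E(P)+\theta_n(v)\big),\qquad\beta_n(u)=\sigma_n^{-1}\big(\theta_n(u)-\theta_n(v)\big).
$$
Theorem \ref{main} will be derived from the following description of the low spectrum of $L_n$.

\begin{theorem}\label{tech}
There are $N\ge1$ and $n_1$ such that for $n\ge n_1$:
\begin{itemize}
\item[(i)] $L_n$ has $N$ eigenvalues in $[-C\delta,C\delta]$, counted with multiplicity, and the rest of its spectrum lies in $[3\gamma/4,\infty)$.
\item[(ii)] Let $\Pi_n$ be the spectral projection for these eigenvalues, and let $\nu_n=\Pi_nw_n\Pi_n$ on $\Ran\Pi_n$. Then the operators
$$R_n=L_n\Pi_n+\beta_n(\nu_n),\qquad Z_n=L_n^{-1}\Pi_n^\perp w_n\Pi_n,$$
defined on $\Ran\Pi_n$, are $O(\sigma_n^{1/4})$.
\item[(iii)] There are $u_1\le\dots\le u_N$ in $I$ and orthonormal bases $(\xi_n^i)$ of $\Ran\Pi_n$ such that
$$(\nu_n-u_i)\xi_n^i=O(\sigma_n^{1/4}),\qquad\xi_{n+1}^i=\xi_n^i\otimes\Omega_n(u_i)+O(\sigma_n^{1/4}).$$
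\end{itemize}
Near $(g_0,P_0)$ we have $N(g,P)\le N(g_0,P_0)$. In this theorem $n_1$, and with it the constants in $O(\cdot)$, may depend on $(g,P)$. They are uniform on the set of nearby points where $N(g,P)=N(g_0,P_0)$.
\end{theorem}

\subsection{Fundamental estimates}

\begin{lemma}\label{apriori}
There are $c,x_0>0$ such that:
\begin{itemize}
\item[(a)] $E_\sigma(P+x)-E_\sigma(P)$ is at least $-(1-\gamma)|x|$ for $|x|\le x_0$, and at least $-(1-c)|x|$ for all $x$.
\item[(b)] The spectrum of $w_\sigma$ lies in $I$.
\item[(c)] $\||x'|1_\le\|=O(1)$, and $1_\le D_j1_\le=O(\sigma^{1/4})$ for $j=1,2$.
\item[(d)] The essential spectrum of $K$ lies in $[\gamma\sigma,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{vac}
H(P)[\psi\otimes\Omega]=H_\sigma(P)[\psi]+O(\sigma^2)\|\psi\|^2,
\end{equation}
and each vector of $\mathcal D$ has the form $\psi\otimes\Omega$ for small $\sigma$. Hence $E_\sigma\to E$, locally uniformly in $(g,P)$. By concavity,
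$$\Delta_\sigma(x)=\frac{E_\sigma(P+x)-E_\sigma(P)}x-\frac x{2m}$$
is nonincreasing in $x$. Fix $x_0$ so small that $\Delta_\sigma(\pm x_0)$ stay in a compact subset of the interior of $I$. This gives the first bound in (a). For $|x|\ge x_0$, lemma \ref{elem} then gives $E(P_0+x)-E(P_0)\ge\gamma x_0-|x|$ at $g=g_0$. The second bound follows, by convergence for bounded $x$ and by the uniform lower bound on $E_\sigma$ for large $x$.

The inequality $H_\sigma(P+x)\ge E_\sigma(P+x)$ reads $K+xD_3/m\ge x\Delta_\sigma(x)$. Thus
$$
\Delta_\sigma(x_0)-K/x_0\le D_3/m\le\Delta_\sigma(-x_0)+K/x_0 ,
$$
which proves (b). Assertions (c) and (d) are proved in appendix \ref{appA}.
\end{proof}

The next lemma says that the soft photons see the electron only through $w$.

\begin{lemma}\label{compare}
Let $S=\{\sigma/2<|k|\le\sigma\}$ and $H'=H_{\sigma/2}$, or let $S=\{|k|\le\sigma\}$ and $H'=H$. There is $c_0$ such that, for $|q|\le\sigma$,
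$$
\mathcal R'=\sigma\big(H'(P+q)-E_\sigma(P)+c_0\sigma\big)^{-1},\quad
\mathcal R=\sigma\big(K+T_S(w)+qw+c_0\sigma\big)^{-1}
$$
are positive contractions, and $\mathcal R'-\mathcal R=O(\sigma^{1/4})$. In the first case, for $q=0$, we also have
\begin{equation}\label{wcomp}
\mathcal R'(w_{\sigma/2}-w_\sigma\otimes1)\mathcal R'=O(\sigma^{1/4}).
\end{equation}
\end{lemma}
\begin{proof}
Write $K'=H'(P+q)-E_\sigma(P)$ and $M=K+T_S(w)+qw$. Let $A^S$, $B^S$ be the parts of the fields with $k\in S$. By \eqref{field}, $A^S$ is bounded relative to $(H_S+\sigma)^{1/2}$ with norm $O(\sigma^{1/2})$. For $B^S$, $\nabla_{x'}A^S$ and $(A^S(x')-A^S(0))/|x'|$, the corresponding norm is $O(\sigma^{3/2})$.

\emph{Step 1: a lower bound.} Let $\hat K=H_\sigma(P+q-P_S)+H_S-E_\sigma(P)$ and $\chi=1(H_S\le1)$. The operator $\hat K$ is a direct integral over the values $(x,t)$ of $(P_S,H_S)$, where $|x|\le t$. By lemma \ref{apriori}(a), each fiber is at least $ct-\sigma$. For $t\le1$ it is also at least $K/2-O(t+\sigma)$, because $\pm D_3/m\le K/4+O(1)$. A convex combination of the two bounds gives $\hat K\ge c'(\chi K+H_S)-O(\sigma)$.

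Put $\hat D=(D_1,D_2,D_3+q-P_S)$. Since $k\cdot\epsilon(k)=0$,
\begin{equation}\label{diff}
(K'-\hat K)[\phi,\psi]=-\frac gm\la\hat D\phi,A^S\psi\ra+\frac{g^2}{2m}\la A^S\phi,A^S\psi\ra-\frac g{2m}\la\phi,\tau\cdot B^S\psi\ra .
\end{equation}
This is $O(\sigma^{1/2})\|\phi\|_\Q\|(H_S+\sigma)^{1/2}\psi\|$, and $\|\cdot\|_\Q$ is equivalent to the form norm of $\hat K$. So for large $c_0$,
\begin{equation}\label{low}
K'+c_0\sigma\ge\tfrac12(\hat K+c_0\sigma)\ge\sigma+\tfrac{c'}2(\chi K+H_S).
\end{equation}
Also $M\ge-C\sigma$. Let $\xi,\xi'$ be unit vectors, and put $\phi=\mathcal R'\xi$, $\psi=\mathcal R\xi'$. We have to prove that
\begin{equation}\label{goal}
K'[\phi,\psi]-\la\phi,M\psi\ra=O(\sigma^{5/4}),
\end{equation}
since the left side equals $\sigma\la\xi,(\mathcal R-\mathcal R')\xi'\ra$. By \eqref{low} and \eqref{KR},
$$
(\hat K+c_0\sigma)[\phi]=O(\sigma),\qquad\|(K+H_S+\sigma)\psi\|=O(\sigma).
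$$

\emph{Step 2: the part $(1-\chi)\phi$.} As $\chi$ commutes with $\hat K$, we have $\|(1-\chi)\phi\|_\Q=O(\sigma^{1/2})$ and $\|(1-\chi)\psi\|_\Q=O(\sigma)$. So $\hat K[(1-\chi)\phi,\psi]$, $(K'-\hat K)[(1-\chi)\phi,\psi]$ and $\la(1-\chi)\phi,M\psi\ra$ are all $O(\sigma^{3/2})$. In proving \eqref{goal} we may thus replace $\phi$ by $\chi\phi$. Then $(K+H_S+P_S^2)[\phi]=O(\sigma)$.

\emph{Step 3: the main part.} Put $X_j=gA_j^S$ for $j=1,2$, and $X_3=gA_3^S+P_S-q$. The kinetic momenta of $H'(P+q)$ are $D_j-X_j$. By \eqref{coer},
\begin{equation}\label{sizes}
\begin{aligned}
\|X_j\phi\|&=O(\sigma^{1/2}),&\|D_j1_>\phi\|+\|1_>\phi\|&=O(\sigma^{3/8}),\\
\|X_j\psi\|&=O(\sigma),&\|D_j1_>\psi\|+\|1_>\psi\|&=O(\sigma^{3/4}).
\end{aligned}
\end{equation}
The bounds on the left remain true after applying $1_\le$ or $1_>$ to $\phi$ and $\psi$. Expand the squares. The terms $\la X_j\phi,X_j\psi\ra$ are $O(\sigma^{3/2})$, and the term with $B^S$ is $O(\sigma^2)$.

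The commutator $[D_j,X_j]$ equals $-ig\partial_jA_j^S$ for $j=1,2$ and vanishes for $j=3$. So the two cross terms $\la D_j\phi,X_j\psi\ra$ and $\la X_j\phi,D_j\psi\ra$ agree up to $O(\sigma^2)$, and the same is true for the pieces of $\phi$ and $\psi$. We use the first expression to discard $1_>\phi$, and then the second to discard $1_>\psi$. By \eqref{sizes} the error is $O(\sigma^{5/4})$. By lemma \ref{apriori}(c) we may next put $x'=0$ in $X_j$, with an error $O(\sigma^2)$. The cross terms thus add up to
$$
-\frac1m\sum_j\la\phi,(1_\le D_j1_\le)\otimes X_j(0)\,\psi\ra+O(\sigma^{5/4}).
$$
The terms $j=1,2$ are $O(\sigma^{5/4})$, again by lemma \ref{apriori}(c). The term $j=3$ is $-\la\phi,w\otimes(Y_S-q)\psi\ra+O(\sigma^{11/8})$. This proves \eqref{goal}.

\emph{Step 4: the velocity.} Let again $\phi=\mathcal R'\xi$, and let $\tilde\phi=\mathcal R'\xi'=\psi+O(\sigma^{1/4})$. The estimate just proved gives $E_{\sigma/2}-E_\sigma=O(\sigma)$. So $H_{\sigma/2}-E_{\sigma/2}$ maps $\phi$ and $\tilde\phi$ to vectors of norm $O(\sigma)$. Put $D_3'=D_3-X_3$, so that $\|D_3'\phi\|=O(1)$. By step 2 and \eqref{sizes}, consecutive terms in the list
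$$
\la\phi,w_{\sigma/2}\tilde\phi\ra,\quad\tfrac1m\la D_3'\phi,\tilde\phi\ra,\quad\tfrac1m\la\phi,D_3'\psi\ra,\quad\la\phi,w_\sigma\psi\ra,\quad\la\phi,w_\sigma\tilde\phi\ra
$$
differ by $O(\sigma^{1/4})$.
\end{proof}

Write $X\approx X'$ if $X+c\ge1$, $X'+c\ge1$ and $(X+c)^{-1}-(X'+c)^{-1}=O(\sigma_n^{1/4})$ for some constant $c$. The min-max values of $X$ and $X'$, truncated at $1$, then differ by $O(\sigma_n^{1/4})$.

The bottom of the spectrum of $K+T_{B_n}(w_n)$ lies between $\min_I\theta_n$ and $\max_I\theta_n$. The lower bound follows by diagonalizing $w_n$, and the upper bound by testing on products with a ground state of $K$. So lemma \ref{compare} and \eqref{theta} give, for large $n$,
\begin{equation}\label{bottom}
L_n=\sigma_n^{-1}K+\Og(\delta).
\end{equation}
Since $\theta_n=\theta_{S_n}+\theta_{n+1}$, lemma \ref{compare} now takes the form
\begin{align}
\tfrac12L_{n+1}&\approx M_n:=L_n+\sigma_n^{-1}\big(T_{S_n}(w_n)-\theta_{S_n}(v)\big),\label{shell}\\
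\frac{H(P+s\sigma_n)-E(P)}{\sigma_n}&\approx\tilde M_n(s):=L_n+\sigma_n^{-1}\big(T_{B_n}(w_n)-\theta_n(v)\big)+sw_n\label{ball}
\end{align}
for $|s|\le1$.

\subsection{Proof of (i) of theorem \ref{tech}}

Let $J_0\xi=\xi\otimes\Omega_n(v)$. Since $\|w_n-v\|\le d$, \eqref{coh} gives
\begin{equation}\label{J0}
M_nJ_0=J_0L_n+\Og(\delta).
\end{equation}
Diagonalize $w_n$, and use the gap of $T_{S_n}(u)$ together with \eqref{theta} and \eqref{coh}. We get
$$M_n\ge L_n+\tfrac\gamma2(1-J_0J_0^*)-C\delta .$$
Thus, up to $\Og(\delta)$, $M_n$ is the direct sum of $L_n$ and of an operator bounded below by $\gamma/2$. For the min-max values $\lambda_i$ this means
\begin{equation}\label{minmax}
\min(\lambda_i(M_n),\gamma/2)=\min(\lambda_i(L_n),\gamma/2)+\Og(\delta).
\end{equation}
Put $x_n^i=\min(\lambda_i(L_n),\gamma)$. By \eqref{bottom}, \eqref{shell} and \eqref{minmax}, there are $n_0$ and $C_1=C_1(\gamma)$ such that
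$$
|x_n^1|\le C_1\delta,\qquad|x_{n+1}^i-\min(2x_n^i,\gamma)|\le C_1\delta\qquad(n\ge n_0,\ i\ge1).
$$
We may assume $C_1\delta\le\gamma/4$. If $x_n^i>2C_1\delta$, then $x_{n+1}^i\ge\min(\frac32x_n^i,\frac34\gamma)$. So for each $i$, either $x_n^i\le2C_1\delta$ for all $n\ge n_0$, or $x_n^i\ge3\gamma/4$ for all large $n$. The indices of the first kind form an initial segment $\{1,\dots,N\}$. It contains $1$, and it is finite by lemma \ref{apriori}(d) at $n=n_0$. This proves (i).

Now take $N$ and $n_1$ at $(g_0,P_0)$. The inequality $x_{n_1}^{N+1}>\gamma/2$ persists in a neighbourhood, and it implies $x_n^{N+1}\ge3\gamma/4$ there for all $n>n_1$. This gives the semicontinuity of $N$ and the uniformity of $n_1$. All the remaining estimates depend on $(g,P)$ only through $n_1$. \qed

\subsection{Proof of (ii) and (iii) of theorem \ref{tech}}

Put $r_n=\|R_n\|$, $y_n=\|Z_n\|$ and $z_n=r_n+y_n$. We drop the index $n$ where possible, and write $Y=\sigma_n^{-1}Y_{S_n}$. By (i) and \eqref{theta},
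$$r\le C\delta,\qquad y\le Cd,\qquad\kappa z\le C\delta .$$
By \eqref{minmax}, $M$ has $N$ eigenvalues of size $\Og(\delta)$, and the rest of its spectrum lies above $\gamma/4$. Let $\Pi'$ be the spectral projection for these eigenvalues. By \eqref{KR}, $\|M^{-1}\Pi'^\perp L\|\le C$.

\emph{Step 1: approximate eigenvectors.} Define an isometry $J$ on $\Ran\Pi$ by
$$J\xi=\xi\otimes\Omega_n(u)\qquad\text{if }\nu\xi=u\xi .$$
Then $(\nu\otimes1)J=J\nu$. By \eqref{coh}, $J=J_0+\Og(\delta)$ and $\|YJ\|\le C\kappa$. For $\xi$ as above we have $L\xi=R\xi-\beta_n(u)\xi$ and $w\xi=u\xi+LZ\xi$. Moreover $\sigma_n^{-1}(\theta_{S_n}(u)-\theta_{S_n}(v))=\beta_n(u)-\frac12\beta_{n+1}(u)$. Hence
$$
MJ=-\tfrac12J\beta_{n+1}(\nu)+(R\otimes1)J-L(Z\otimes Y)J .
$$
This identity is exact. In particular no error term survives when $R=Z=0$. With $\Xi=R-\frac12\beta_{n+1}(\nu)=\Og(\delta)$, it gives
\begin{equation}\label{key}
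MJ=J\Xi-L(Z\otimes Y)J+\Og(\delta r).
\end{equation}
Applying $M^{-1}\Pi'^\perp$ we find $\|\Pi'^\perp J\|\le C\delta\|\Pi'^\perp J\|+C\kappa z$. Thus $\|\Pi'^\perp J\|\le C\kappa z\le C\delta$. The ranks being equal, the polar decomposition of $\Pi'J$ provides a unitary map
\begin{equation}\label{U}
U:\Ran\Pi\to\Ran\Pi',\qquad U=J+\Og(\kappa z).
\end{equation}
On $\Ran\Pi$, both $U-J_0$ and $M(U-J_0)$ are $\Og(\delta)$, by \eqref{J0}. By \eqref{KR} so is $L(U-J_0)$. Therefore
\begin{equation}\label{LP}
\|L\Pi'\|\le C\delta .
\end{equation}

\emph{Step 2: one scale.} On $\Ran\Pi'$ define
$$
\nu'=\Pi'w\Pi',\qquad R'=2M\Pi'+\beta_{n+1}(\nu'),\qquad Z'=(2M)^{-1}\Pi'^\perp w\Pi'.
$$
Since $J^*(w-v)J=\nu-v$ and $\|w-v\|\le d$, \eqref{U} gives
\begin{equation}\label{nu}
U^*\nu'U=\nu+\Og(\delta z).
\end{equation}
Apply $U^*$ to \eqref{key}, and use \eqref{U}, \eqref{LP} and $\|M\Pi'\|+\|\Xi\|\le C\delta$. We obtain $U^*MU=\Xi+\Og(\delta z)$. With \eqref{nu} and \eqref{theta} this yields
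\begin{equation}\label{Rp}
U^*R'U=2R+\Og(\delta z).
\end{equation}
Next, by \eqref{U} and \eqref{J0},
\begin{align*}
(w-v)U&=J(\nu-v)+L(Z\otimes1)J+\Og(\delta z)\\
&=U(\nu-v)+MJ_0Z+L(Z\otimes1)(J-J_0)+\Og(\delta z).
\end{align*}
Applying $(2M)^{-1}\Pi'^\perp$ we get
\begin{equation}\label{Zp}
Z'U=\tfrac12\Pi'^\perp J_0Z+\Og(\delta z).
\end{equation}

The operators $L_{n+1}$ and $2M_n$ have the common spectral gap $(C\delta,\gamma/2)$. Apply the holomorphic functional calculus to their resolvents. By \eqref{shell}, $\Pi_{n+1}$, $L_{n+1}\Pi_{n+1}$ and $L_{n+1}^{-1}\Pi_{n+1}^\perp$ differ by $O(\sigma_n^{1/4})$ from $\Pi'$, $2M\Pi'$ and $(2M)^{-1}\Pi'^\perp$. Together with \eqref{wcomp}, this shows that $\nu_{n+1},R_{n+1},Z_{n+1}$ differ by $O(\sigma_n^{1/4})$ from $\nu',R',Z'$, all being extended by zero.

\emph{Step 3: iteration.} Put $\vartheta=2^{-1/4}$. By \eqref{Rp} and \eqref{Zp},
$$
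y_{n+1}\le\tfrac12y_n+C\delta z_n+c\vartheta^n,\qquad r_n\le\tfrac12r_{n+1}+C\delta z_n+c\vartheta^n .
$$
The sequence $z_n$ is bounded, so $\zeta_t=\sup_{n\ge n_1}z_n/(\vartheta^n+t)$ is finite for $t>0$. Iterate the first inequality from $n_1$ to $n$, and the second from $n$ to infinity. Since $(\vartheta-\frac12)^{-1}<3$,
$$
y_n\le2^{n_1-n}y_{n_1}+3(C\delta\zeta_t+c)(\vartheta^n+t),\qquad r_n\le2(C\delta\zeta_t+c)(\vartheta^n+t).
$$
Hence $\zeta_t\le\vartheta^{-n_1}y_{n_1}+5c+5C\delta\zeta_t$. For $5C\delta\le1/2$ this bounds $\zeta_t$ independently of $t$. Letting $t\to0$ proves (ii).

Increase $n_1$ if necessary, and let $U_n:\Ran\Pi_n\to\Ran\Pi_{n+1}$ be the unitary part of $\Pi_{n+1}J$. By (ii), \eqref{U} and \eqref{nu},
$$U_n=J+O(\sigma_n^{1/4}),\qquad U_n^*\nu_{n+1}U_n=\nu_n+O(\sigma_n^{1/4}).$$
Identify all the spaces $\Ran\Pi_n$ by means of the $U_n$. Then $\nu_n$ converges, at the rate $\sigma_n^{1/4}$, to a Hermitian matrix. Let $u_i$ be its eigenvalues, and let $\xi_n^i$ correspond to an orthonormal eigenbasis. This gives the first estimate in (iii). The second follows from \eqref{coh}, which implies $\|J\xi-\xi\otimes\Omega_n(u_i)\|\le C\|(\nu_n-u_i)\xi\|$. \qed

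\subsection{Proof of (i)--(iii) of theorem \ref{main}}

\emph{Existence of ground states.} For $|u|<1$ put
$$W_n^u=W(f_u1_{|k|>\sigma_n}),\qquad\eta_n^i(u)=(W_n^u)^*(\xi_n^i\otimes\Omega)\in\mathcal H .$$
By theorem \ref{tech}(iii), $\eta_n^i(u_i)$ is a Cauchy sequence. The scalar products between the truncated functions $f_u$ are real, so
$$\eta_n^i(u)=W\big((f_{u_i}-f_u)1_{|k|>\sigma_n}\big)\eta_n^i(u_i).$$
If $f_{u_i}-f_u\in L^2$, this sequence converges in norm. Otherwise it tends weakly to $0$, because $W(f)\to0$ weakly as $\|f\|\to\infty$. The norm limits are orthonormal. Let $\Pi^u$ be the projection onto their span.

By \eqref{vac}, $H(P)[\xi_n^i\otimes\Omega]\to E(P)$. The forms of $(W_n^u)^*H(P)W_n^u$ converge in norm to that of $H^u(P)$. Hence $\eta_n^i(u)$ is a minimizing sequence for $H^u(P)$, and $\Ran\Pi^u\subset\Ker(H^u(P)-E(P))$.

\emph{There are no other ground states.} Let $\Pi_n^u=(W_n^u)^*(\Pi_n\otimes1)W_n^u$. For $\psi\in\mathcal D$ and large $n$ we have $\Pi_n^u\psi=\sum_i\la\eta_n^i(u),\psi\ra\eta_n^i(u)$. So $\Pi_n^u\to\Pi^u$ strongly.

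Let $\varphi:\R\to[0,1]$ be continuous and supported in $[-\delta,\delta]$, with $\varphi(0)=1$. Since $\tilde M_n(0)\ge L_n-C\delta\ge\frac\gamma2\Pi_n^\perp-C\delta$, we have $\|\Pi_n^\perp\varphi(\tilde M_n(0))\|^2\le C\delta$. By \eqref{ball} and the Stone--Weierstrass theorem, for large $n$,
\begin{equation}\label{half}
\big\|(\Pi_n^\perp\otimes1)\,\varphi\big((H(P)-E(P))/\sigma_n\big)\big\|\le\tfrac12 .
\end{equation}
Let $\Psi$ be a normalized ground state of $H^u(P)$. Then $H(P)[W_l^u\Psi]\to E(P)$ as $l\to\infty$, and $\|(\Pi_n^\perp\otimes1)W_l^u\Psi\|=\|(1-\Pi_n^u)\Psi\|$ for $l\ge n$. By \eqref{half} this number is at most $1/2$. So $\|(1-\Pi^u)\Psi\|\le1/2$, and no ground state is orthogonal to $\Ran\Pi^u$. This proves (i).

\emph{The energy.} Let $|s|\le\gamma/8$. In $\tilde M_n(s)$, replace $L_n$ by $L_n-R_n$, and $w_n$ by $\Pi_nw_n\Pi_n+\Pi_n^\perp w_n\Pi_n^\perp$. Call the result $M^\flat$. Then
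$$
\tilde M_n(s)-M^\flat=R_n+\big(L_nZ_n+(L_nZ_n)^*\big)\otimes(s-\sigma_n^{-1}Y_{B_n}).
$$
By \eqref{KR}, $L_n$ and $\sigma_n^{-1}Y_{B_n}$ are bounded relative to both operators, uniformly in $n$. The resolvent identity and theorem \ref{tech}(ii) thus give $\tilde M_n(s)\approx M^\flat$.

The operator $M^\flat$ commutes with $\Pi_n$. On the range of $\Pi_n$ it is the direct sum of the operators $\sigma_n^{-1}(T_{B_n}(u)-\theta_n(u))+su$, over the eigenvalues $u$ of $\nu_n$. Its spectrum there starts at $\min_usu\le\gamma/8$. On the range of $\Pi_n^\perp$ it is at least $\frac34\gamma-C\delta-\frac18\gamma>\gamma/8$. So by \eqref{ball} and theorem \ref{tech}(iii),
$$
E(P+s\sigma_n)-E(P)=\sigma_n\min_isu_i+O(\sigma_n^{5/4}).
$$
Taking $\gamma/16\le|s|\le\gamma/8$ we obtain (ii), and hence $u_1=E'(P+)$, $u_N=E'(P-)$.

By (i), the number $N$ does not depend on the choice of $\kappa$ and $I$. So (iii) follows from theorem \ref{tech} and the semicontinuity of $E'(P\pm)$. \qed

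\appendix

\section{The Hamiltonian with infrared cutoff}\label{appA}

The arguments of this appendix are adapted from known ones. See \cite{Gr} for the exponential decay, \cite{Ge} for compactness by the pull-through formula, and \cite{HH} for the absence of ground states.

\begin{proof}[Proof of lemma \ref{apriori}(c)]
By the binding condition and \eqref{vac}, there are $\eta>0$ and $R$ such that $K\ge4\eta$ on vectors supported in $|x'|\ge R$, uniformly in $\sigma$ and $(g,P)$. If $R$ is large, the IMS formula gives $\tilde K:=K+4\eta1_{|x'|\le2R}\ge3\eta$.

Let $\varphi(x')$ be real, smooth and bounded, with $|\nabla\varphi|^2\le2m\eta$. Then $\operatorname{Re}\tilde K[e^\varphi\psi,e^{-\varphi}\psi]\ge2\eta\|\psi\|^2$, so $\|e^\varphi e^{-t\tilde K}e^{-\varphi}\|\le e^{-2\eta t}$. For $\sigma^{1/4}\le\eta$ we have
$$
1_\le=\int_0^\infty e^{-t\tilde K}(\tilde K-K)e^{tK}1_\le\,dt .
$$
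Hence $\|e^\varphi1_\le\|\le4\sup_{|x'|\le2R}e^\varphi$. Letting $\varphi$ increase to a small multiple of $\la x'\ra$ gives the first bound.

For $\phi,\psi\in\Ran1_\le$ and $j=1,2$, approximation of $x_j$ by bounded functions gives
$$\la K\phi,x_j\psi\ra-\la x_j\phi,K\psi\ra=-\tfrac im\la\phi,D_j\psi\ra .$$
The second bound follows.
\end{proof}

\begin{lemma}\label{pull}
Let $\sigma\ge0$, where $\sigma=0$ means no cutoff. Let $\psi\in D(H_\sigma(P))$, and suppose that $\xi=(H_\sigma(P)-\lambda)\psi$ is in the form domain. Then for almost every $|k|>\sigma$ we have $a(k)\psi\in D(H_\sigma(P-k_3))$ and
\begin{equation}\label{pt}
\big(H_\sigma(P-k_3)+|k|-\lambda\big)a(k)\psi=\mathcal J(k)\psi+a(k)\xi ,
\end{equation}
where $\mathcal J(k)=\frac gm\big(G\cdot D-\frac i2\tau\cdot(k\wedge G)\big)$.
\end{lemma}
\begin{proof}
For $s>0$ let $\mathcal N_s=d\Gamma(1_{|k|>s})\le H_{ph}/s$, and let $\chi_l=\min(\mathcal N_s+1,l)^{1/2}$. The commutators of $\chi_l$ with $A$ and $B$ are bounded uniformly in $l$, and $\chi_l$ commutes with the other constituents of $H_\sigma(P)$. Therefore
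$$H_\sigma(P)[\chi_l\psi]=\operatorname{Re}\la\chi_l\psi,\chi_l(\xi+\lambda\psi)\ra+O(1+\|\chi_l\psi\|_\Q),$$
uniformly in $l$. It follows that $\mathcal N_s^{1/2}\psi$ is in the form domain. So is $a(k)\psi$, for almost every $k$.

Now test the equation for $\psi$ against $a^*(f)\phi$, with $\phi\in\mathcal D$ and $f\in C_0^\infty(\{|k|>\sigma\})$. Use
$$a(k)D(P)=D(P-k_3)a(k)-gG,\qquad D(P-k_3)\cdot G=G\cdot D(P).$$
This gives \eqref{pt} in the sense of forms, and hence as stated.
\end{proof}

\begin{proof}[Proof of lemma \ref{apriori}(d)]
Fix $\sigma$, and suppose that $\lambda<\gamma\sigma$ is in the essential spectrum of $K$. Choose orthonormal vectors $\psi_j\in\Ran1(|K-\lambda|\le1/j)$. Then $\xi_j=(K-\lambda)\psi_j$ tends to $0$ in form norm, so $\int\|a(k)\xi_j\|^2dk\to0$. By (c), the vectors $\la x'\ra\psi_j$ are bounded for large $j$.

By (a), $\mathcal R(k)=(H_\sigma(P-k_3)+|k|-E_\sigma(P)-\lambda)^{-1}$ is bounded and norm continuous on $|k|>\sigma$. By \eqref{coer} the same holds for $\mathcal R(k)D(P-k_3)$. It also holds for $e^{-ik'\cdot x'}\la x'\ra^{-1}$. Therefore $\mathcal T(k)=\mathcal R(k)\mathcal J(k)\la x'\ra^{-1}$ is a strongly measurable, square integrable function with values in the bounded operators. By \eqref{pt},
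$$a(k)\psi_j=\mathcal T(k)\la x'\ra\psi_j+o(1)\qquad\text{in }L^2(dk).$$
Approximate $\mathcal T$ by simple functions. For each $t>0$ we find a finite rank projection $\mathsf p$ in the one-photon space such that
$$\limsup_j\|(1-\Gamma(\mathsf p))\psi_j\|^2\le\limsup_j\la\psi_j,d\Gamma(1-\mathsf p)\psi_j\ra\le t .$$
The expectations in $\psi_j$ of the photon number $\mathcal N$ and of $|x'|^2$ are bounded. By Rellich's theorem, $1_{|x'|\le R}\,\Gamma(\mathsf p)1(\mathcal N\le R)$ is compact from the form domain to $\mathcal H_\sigma$. So $(\psi_j)$ is precompact, a contradiction.
\end{proof}

\begin{lemma}\label{absence}
Let $g\ne0$ and $\rho=1$ near $0$, and let $P\in\R$ be arbitrary. If $H(P)$ has a ground state, then $E'(P+)\le0\le E'(P-)$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a normalized ground state and put $\bar D=\la\Psi,D\Psi\ra\in\R^3$. The variational principle gives $E'(P+)\le\bar D_3/m\le E'(P-)$. We show that $\bar D=0$.

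Let $\mathcal C_\sigma=\{\sigma/2<|k|<\sigma,\ |k_3|<|k|/2\}$. By lemmas \ref{elem} and \ref{pull}, $\|a(k)\Psi\|=O(\sigma^{-3/2})$ on $\mathcal C_\sigma$. Suppose that $f_\sigma=O(\sigma^{-3/2})1_{\mathcal C_\sigma}$. Then $a(f_\sigma)\Psi$ is bounded, and it tends weakly to $0$ as $\sigma\to0$, as one sees by testing on finite particle vectors.

The scalar product of \eqref{pt} with $\Psi$ gives, as $k\to0$,
$$
\Big\la\Big(|k|-\frac{k_3D_3}m+\frac{k_3^2}{2m}\Big)\Psi,a(k)\Psi\Big\ra=\frac g{2\pi m|k|^{1/2}}\big(\epsilon(k)\cdot\bar D+o(1)\big).
$$
Multiply by $\sigma^{-3}|k|^{1/2}\epsilon(k)\cdot\bar D$ and integrate over $\mathcal C_\sigma$. The left side tends to $0$ by the preceding remark. The right side tends to a nonzero multiple of $\int_{\mathcal C_1}(\epsilon(k)\cdot\bar D)^2dk$. Hence $\bar D=0$.
\end{proof}

\section{The second derivative of the energy}\label{appB}

We prove (iv) of theorem \ref{main}. If $N(g_0,P_0)=1$, then $N=1$ nearby. All estimates of section \ref{proof} are therefore uniform for $g$ near $g_0$ and $P$ in an interval around $P_0$, which we take of length at most $1$. Write $\sigma=\sigma_n$.

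By (ii) of theorem \ref{main}, $E'$ is H\"older continuous of exponent $1/4$. The bounds on $R_n$ and $\nu_n-u_1$ read $E_n=E-\theta_n(E')+O(\sigma^{5/4})$. Put $\phi_n=E_{n+1}-E_n$. Then
\begin{equation}\label{osc}
\phi_n(P')-\phi_n(P)=O(\sigma^{9/8})\qquad\text{for }|P'-P|\le\sigma^{1/2}.
\end{equation}

The eigenvalue $E_n$ is simple, with a gap of at least $\gamma\sigma/2$, so it is analytic in $(g,P)$. Let $\xi$ be the normalized eigenvector, $\tilde w=D_3/m-E_n'$ and $\psi=K^{-1}\tilde w\xi$, where $K$ is inverted on $\xi^\perp$. Perturbation theory gives
$$E_n''=1/m-2K[\psi],\qquad E_n'''=6\la\psi,\tilde w\psi\ra .$$
In particular $E_n''=O(1/\sigma)$.

Suppose that $|E_n''|\le\mu$ within distance $\sigma^{1/2}$ of $P$, where $\mu\ge1$. Then $K[\psi]=O(\mu)$ and $\|\psi\|^2=O(\mu/\sigma)$. For $0<x\le\sigma^{1/2}$, the inequality $H_n(P\mp x)\ge E_n(P\mp x)$ gives $\pm\tilde w\le K/x+O(\mu x)$. With $x=(\sigma/\mu)^{1/2}$ we obtain
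\begin{equation}\label{third}
E_n'''(P)=O(\mu^{3/2}\sigma^{-1/2}).
\end{equation}

Let $t(P)$ be the distance to the ends of the interval. Put $\mu_n=1+\sup_{g,P}t^4|E_n''|$ and $\bar\mu=\max(\mu_n,\mu_{n+1})$. If $t(P)<4\sigma^{1/2}$, then $t^4\phi_n''(P)=O(\sigma)$. Otherwise \eqref{third} holds for $E_n$ and $E_{n+1}$ within distance $\sigma^{1/2}$ of $P$, with $\mu=16\bar\mu/t(P)^4$. Compare $\phi_n''(P)$ with the second difference quotient of step $\ell=\sigma^{13/24}\mu^{-1/2}$. By \eqref{osc},
$$
\phi_n''(P)=O\big(\sigma^{9/8}\ell^{-2}+\ell\mu^{3/2}\sigma^{-1/2}\big)=O(\sigma^{1/24}\mu).
$$
In both cases $t^4|E_{n+1}''-E_n''|=O(\sigma_n^{1/24})\max(\mu_n,\mu_{n+1})$. Since $\sum\sigma_n^{1/24}<\infty$, the sequence $\mu_n$ is bounded. Hence $E_n''$ converges locally uniformly in $(g,P)$, which proves (iv). \qed

\section{A corner at zero momentum}\label{appC}

We prove theorem \ref{example}. Let $S$ be a smooth real function on $\R^2$, equal to a positive definite quadratic form outside a compact set, and let $V=\frac12(|\nabla S|^2-\Delta S)+\text{const}$. The scalar operator $h=-\Delta/2+V-e(0,V)$ has compact resolvent and the normalized ground state $\varphi=\text{const}\cdot e^{-S}$. With the spin, $N(0,0)=2$. Put $p=(p_1,p_2,0)$ and
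$$
r_k=\big(h-k\cdot p+|k|+|k|^2/2\big)^{-1},\qquad
\alpha=\int_{|k|\le\Lambda}\frac{k_3^2}{|k|}\im\la p_1\varphi,r_k^2\varphi\ra\,d^3k .
$$

\emph{Step 1: the theorem holds if $\alpha\ne0$.} Take $P=0$ and $g$ small. Time reversal acts on the electron by complex conjugation followed by $\tau_2$. On one-photon functions, seen as transverse vector fields, it acts by $f(k)\mapsto-\overline{f(-k)}$. It is antiunitary, has square $-1$, and commutes with $H_n(0)$. So all eigenvalues of $H_n(0)$ have even multiplicity. Hence $N(g,0)=2$, $\Ran\Pi_n$ is the ground state space of $H_n(0)$, and theorem \ref{tech} is uniform in $g$.

Choose $n$ with $|g|^9\le\sigma_n<2|g|^9$. The eigenvalues of $\nu_n=\Pi_nD_3\Pi_n$ are then $u_i+o(g^2)$. For a unit vector $\Psi\in\Ran\Pi_n$, lemmas \ref{apriori}(a) and \ref{pull} give
\begin{equation}\label{dom}
\|a(k)\Psi\|=O(|g||k|^{-3/2})1_{\sigma_n<|k|\le\Lambda}.
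\end{equation}
So the mean photon number is $O(g^2|\log|g||)$, while the energy tends to $e(0,V)$. Hence $\Pi_n$ tends in norm to the projection onto $\varphi\otimes\C^2\otimes\Omega$ as $g\to0$. Let $\zeta_\pm$ be unit spinors with $\tau_2\zeta_\pm=\pm\zeta_\pm$. We can choose unit vectors $\Psi_\pm\in\Ran\Pi_n$ that tend to $\varphi\zeta_\pm\otimes\Omega$. They converge in form norm, since the energies converge. By \eqref{pt}, for $|k|\le\Lambda$,
$$
g^{-1}a(k)\Psi_\pm\to\frac{e^{-ik'\cdot x'}}{2\pi|k|^{1/2}}\,r_k\Big(\epsilon\cdot p-\frac i2\tau\cdot(k\wedge\epsilon)\Big)\varphi\zeta_\pm\otimes\Omega .
$$
Insert this in
$$
\la\Psi,D_3\Psi\ra=-\int k_3\|a(k)\Psi\|^2dk-2g\operatorname{Re}\int\la G_3\Psi,a(k)\Psi\ra\,dk ,
$$
using \eqref{dom} for dominated convergence. To order $g^2$, the spin enters only through the cross term of the first integral. That term contains $\im\la\epsilon\cdot p\varphi,r_k^2\varphi\ra\,\la\zeta_\pm,\tau\cdot(k\wedge\epsilon)\zeta_\pm\ra$, whose sum over the polarizations is $\pm k_3\im\la p_1\varphi,r_k^2\varphi\ra$. Therefore
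$$
\la\Psi_+,D_3\Psi_+\ra-\la\Psi_-,D_3\Psi_-\ra=-\frac{\alpha g^2}{2\pi^2}+o(g^2).
$$
It follows that $u_1<u_2$ for small $g\ne0$. As $E$ is even, $u_1=-u_2<0$. By (i) of theorem \ref{main}, $H(0)$ has no ground state.

\emph{Step 2: reduction to an explicit integral.} We need $\alpha\ne0$ for one value of $\Lambda$. It is enough that the integrand of $\alpha$ has a nonzero mean over the sphere $|k|=1$. Replace $V$ by $s^2V(s\,\cdot)$, with $s>0$ small. After a dilation, $\im\la p_1\varphi,r_k^2\varphi\ra$ becomes, for $|k|=1$,
$$s\im\la p_1\varphi,(\tfrac32+X)^{-2}\varphi\ra,\qquad X=s^2h-s\,k\cdot p\ge-\tfrac12 .$$
Expand $(\frac32+X)^{-2}$ to fourth order in $X$. The remainder is $O(s^5)$ on the Schwartz function $\varphi$. We have $h\varphi=0$, and the numbers $\la p_1\varphi,(k\cdot p)^j\varphi\ra$ and $\la p_1\varphi,h(k\cdot p)\varphi\ra$ are real. What remains is
$$
-4\left(\tfrac23\right)^5s^5\im\big\la p_1\varphi,\big(h(k\cdot p)^2+(k\cdot p)h(k\cdot p)\big)\varphi\big\ra+O(s^6).
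$$
After averaging over rotations of $k'$, the imaginary part here equals $\frac12|k'|^2\Theta$, where
$$\Theta=\sum_{j=1,2}\im\la p_1\varphi,(hp_j^2+p_jhp_j)\varphi\ra .$$
It remains to find $S$ with $\Theta\neq0$.

\emph{Step 3: choice of $S$.} The term $j=1$ of $\Theta$ vanishes. Use $hp_j\varphi=iV_j\varphi$, where subscripts on $V$, $\varphi$ and $S$ denote partial derivatives. An integration by parts gives
\begin{align*}
\Theta&=\int\varphi(\varphi_{22}V_1-\varphi_{12}V_2)=-\int V(\varphi_1\varphi_{22}-\varphi_2\varphi_{12})\\
&=-\frac12\int(|\nabla S|^2-\Delta S)(S_1S_{22}-S_2S_{12})\,\varphi^2 .
\end{align*}
Write $x'=(x,y)$, and take $S=x^2+y^2/2+t\,xy^2\chi(x'/R)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. The last integral vanishes at $t=0$. As $R\to\infty$, its $t$-derivative at $0$ tends to the mean of
$$
(4x^2+y^2-3)(4x^2-y^2)+(16x^2y^2-4x^2)-4x^2y^2(4x^2+y^2-3)
$$
for the normalized Gaussian weight $e^{-2x^2-y^2}$. This mean is $\frac34+1-\frac34=1$. So $\Theta\ne0$ for large $R$ and small $t\ne0$. \qed

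\end{document}
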